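\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\title{\textbf{A short proof of boundary regularity\\
for $k$-Hessian eigenfunctions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qiu and Yan recently showed that, for $2\leq k<n$, the $k$-Hessian
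eigenfunction of a smooth bounded uniformly convex domain is smooth up to
the boundary and has a uniformly elliptic linearization. We give a short
proof of their theorem. One quadratic barrier, together with the Hopf lemma
for an operator with constant coefficients, shows directly that the Hessian
is continuous up to the boundary. No Liouville theorem and no small
perturbation theorem are needed.
\end{abstract}

{\small
\noindent\textit{Keywords.} $k$-Hessian equation; eigenfunction; boundary
regularity; Hopf lemma.

\noindent\textit{2020 Mathematics Subject Classification.}
35J60, 35J70, 35P30.\par}

\section{Introduction}

For a real symmetric $n\times n$ matrix $M$, let $\sigma_j(M)$ be the $j$th
elementary symmetric function of its eigenvalues, and put
\[
\Gamma_k=\{M:\sigma_1(M)>0,\ldots,\sigma_k(M)>0\}.
\]
A $k$-Hessian eigenfunction of a bounded domain $\Omega\subset\R^n$ is a
solution, for some $\lambda>0$, of
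\begin{equation}\label{eq:eigen}
\begin{cases}
\sigma_k(D^2u)=\lambda(-u)^k,\quad u<0,\quad D^2u\in\Gamma_k
&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Near $\partial\Omega$ the Hessian approaches $\partial\Gamma_k$, where
ellipticity may be lost, so the classical boundary theory does not apply.

In the Monge--Amp\`ere case $k=n$, Lions \cite{Lions} constructed an
eigenfunction in $C^\infty(\Omega)\cap C^{1,1}(\ov\Omega)$ on smooth
uniformly convex domains. Its smoothness up to the boundary was obtained by
Hong, Huang and Wang \cite{HHW} in the plane, and by Le and Savin \cite{LS}
in all dimensions, after Savin \cite{SavinBoundary} had proved $C^2$
regularity. For $k<n$, Wang \cite{Wang94} constructed an eigenfunction in
$C^\infty(\Omega)\cap C^{1,1}(\ov\Omega)$. Its boundary smoothness remained
open until the work of Qiu and Yan \cite{QY}.

The purpose of this paper is to give a simpler proof of their result. Set
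\[
F(M)=\sigma_k(M),\qquad F^{ij}(M)=\frac{\partial F}{\partial M_{ij}}(M).
\]

\begin{theorem}[{\cite[Theorem~1.1]{QY}}]\label{thm:main}
Assume that $2\leq k<n$ and that the bounded domain $\Omega\subset\R^n$ is
smooth and uniformly convex. If
$u\in C^\infty(\Omega)\cap C^{1,1}(\ov\Omega)$ satisfies \eqref{eq:eigen},
then $u\in C^\infty(\ov\Omega)$, and for some $\theta>0$,
\begin{equation}\label{eq:gap}
\sum_{i,j=1}^nF^{ij}(D^2u(x))\xi_i\xi_j\geq\theta|\xi|^2
\qquad(x\in\Omega,\ \xi\in\R^n).
\end{equation}
\end{theorem}

We take one observation from \cite{QY}, which builds there on work of Tian,
Wang and Xu \cite{TWX}: when $k<n$, the operator $\sigma_k$ is strictly
elliptic at every matrix of $\partial\Gamma_k$ whose tangential block is
positive definite. We reprove it in Lemma~\ref{lem:elliptic}. The real task
is then to show that $D^2u$ has boundary values. The following example
shows what has to be excluded.

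\begin{example}\label{ex:corner}
Let $k=n=2$. On the half-plane $\{t\geq0\}$, the function
\[
U(y,t)=\tfrac12\bigl((|y|-t)^+\bigr)^2
\]
is convex and $C^{1,1}$. It satisfies $\sigma_2(D^2U)=0$ almost everywhere
and $U(y,0)=y^2/2$. However, the normal derivative $\partial_tU(y,0)=-|y|$
has a concave corner, and $D^2U$ has no limit at the origin.
\end{example}

Qiu and Yan classify all half-space limits of $u$. This requires a
coercivity estimate for normalized Newton tensors, and interior and
boundary maximum principles for a degenerate equation satisfied by a
gradient quotient. They then use Savin's small perturbation theorem
\cite{Savin} to reach \eqref{eq:gap}, and a concave extension of the
operator with the boundary theory of Silvestre and Sirakov \cite{SS} to
reach $C^{2,\alpha}(\ov\Omega)$.

Our argument avoids all of these steps. We approximate $u$ by solutions of
nondegenerate problems, and consider the set $\cS$ of limits of their
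\emph{boundary} Hessians at a fixed boundary point. A single barrier shows
that the inner normal derivative of $u$ is semiconcave along the boundary,
and that each pure second derivative of $u$ is asymptotically at most its
maximum over $\cS$. The new step is to choose $\bar M\in\cS$ with the
largest double normal entry. The corresponding quadratic polynomial $P$
lies above $u$ up to $o(|x|^2)$. By concavity, $P-u$ is a supersolution of
the \emph{constant coefficient} operator
$\sum F^{ij}(\bar M)\partial_{ij}$. The Hopf lemma now rules out a corner
as in Example~\ref{ex:corner}, and $D^2u\to\bar M$ follows. Once the
Hessian is continuous, linear theory gives smoothness.

The barrier estimates are classical in nature. The second derivative bound
follows Caffarelli, Nirenberg and Spruck \cite{CNS3}. One-sided bounds for
third derivatives were used in \cite{CNS1,CKNS} to obtain continuity of the
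boundary Hessian for nondegenerate equations. Differentiating twice along
an infinitesimal rigid motion is a device from Krylov's theory of
degenerate equations, in the form given by Ivochkina, Trudinger and Wang
\cite{ITW}. We prove all the estimates of this kind that we need. Apart
from linear theory and basic properties of $\sigma_k$, we quote only the
solvability of the nondegenerate Dirichlet problem \cite{CNS3}, and we use
it only qualitatively.

Section~\ref{sec:algebra} contains the algebra. In Section~\ref{sec:gap} we
prove that $u\in C^2(\ov\Omega)$ and deduce \eqref{eq:gap}. Higher
derivatives are treated in Section~\ref{sec:regularity}.

\section{Algebraic preliminaries}\label{sec:algebra}

Let $G=\sigma_k^{1/k}$ and $G^{ij}=\partial G/\partial M_{ij}$. Recall
from \cite{CNS3} that $\Gamma_k$ is an open convex cone, that $(G^{ij})>0$
on $\Gamma_k$, and that $G$ is concave there. As $G$ is homogeneous of
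degree one, concavity gives
\begin{equation}\label{eq:support}
\sum_{i,j}G^{ij}(M)M'_{ij}\geq G(M')\qquad(M,M'\in\Gamma_k),
\end{equation}
with equality for $M'=M$. Taking $M'=I$, we see that $\sum_iG^{ii}\geq1$.
Multiplying \eqref{eq:support} by $kG(M)^{k-1}$ and passing to the closure,
we also get
\begin{equation}\label{eq:closed}
\sum_{i,j}F^{ij}(M)M'_{ij}\geq0,\qquad
\sum_{i,j}F^{ij}(M)M_{ij}=k\sigma_k(M)\qquad(M,M'\in\ov\Gamma_k).
\end{equation}

The next lemma is the observation of Qiu and Yan mentioned above; compare
\cite[Lemma~2.2]{QY}.

\begin{lemma}\label{lem:elliptic}
Let $2\leq k<n$. If $M$ is positive definite on a hyperplane and
$\sigma_k(M)=0$, then $(F^{ij}(M))>0$.
\end{lemma}

\begin{proof}
Diagonalize $M$, with eigenvalues $\mu_1\geq\cdots\geq\mu_n$. By
interlacing, $\mu_{n-1}>0$. The matrix $(F^{ij})$ is diagonal, and
$F^{nn}=\sigma_{k-1}(\mu_1,\ldots,\mu_{n-1})>0$. Fix $i<n$, and let $s_j$
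be the $j$th elementary symmetric function of the $n-2$ positive numbers
$\mu_m$, $m\neq i,n$, with $s_0=1$ and $s_{n-1}=0$. Since
\[
0=\sigma_k(M)=s_k+(\mu_i+\mu_n)s_{k-1}+\mu_i\mu_ns_{k-2},
\]
we have
\[
F^{ii}F^{nn}=(s_{k-1}+\mu_ns_{k-2})(s_{k-1}+\mu_is_{k-2})
=s_{k-1}^2-s_ks_{k-2}.
\]
This is positive by Newton's inequality, because $1\leq k-1\leq n-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: continuity of the Hessian}
\label{sec:gap}

Given $q\in\partial\Omega$, we use Euclidean coordinates
$x=(y,x_n)\in\R^{n-1}\times\R$ in which $q=0$ and $e_n$ is the inner
normal. Near $q$, the domain lies above the graph of a function $\rho(y)$,
$|y|<r_0$, with
\[
\rho(0)=0,\qquad D\rho(0)=0,\qquad A:=D^2\rho(0)\geq cI.
\]
By uniform convexity, $\Omega$ lies in a ball of fixed radius tangent to
$\partial\Omega$ at $q$, that is,
\begin{equation}\label{eq:ball}
|x|^2\leq Rx_n\qquad(x\in\ov\Omega).
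\end{equation}
The positive constants $r_0,R,c,C$ may depend on $n,k,\lambda,\Omega$ and
$u$. They never depend on $q$ or on the approximation index $l$. We write
$\nu$ for the outer unit normal.

\subsection{Approximation and a barrier}

We use the following theorem of Caffarelli, Nirenberg and Spruck
\cite[Theorem~3]{CNS3}: \emph{if $\Omega$ is smooth, bounded and uniformly
convex, and $f\in C^\infty(\ov\Omega)$ is positive on $\ov\Omega$, then
there is $v\in C^\infty(\ov\Omega)$ with $D^2v\in\Gamma_k$ and
$\sigma_k(D^2v)=f$ in $\ov\Omega$, and $v=0$ on $\partial\Omega$.}

Let $\psi=-\lambda^{1/k}u$, so that $G(D^2u)=\psi$. Fix $z\in\Omega$, put
$C_0=\operatorname{diam}(\Omega)\norm{D\psi}_{L^\infty}$, and define
\[
\psi^l(x)=\psi\Bigl(x+\frac{z-x}{l}\Bigr)+\frac{C_0}{l}
\qquad(x\in\ov\Omega,\ l=1,2,\ldots).
\]
The argument of $\psi$ lies in $\Omega$ by convexity. Hence $\psi^l$ is
smooth and positive on $\ov\Omega$, and since $u\in C^{1,1}(\ov\Omega)$,
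\begin{equation}\label{eq:psi}
\psi\leq\psi^l\leq\psi+2C_0/l,\qquad
\norm{\psi^l}_{C^2(\ov\Omega)}\leq C.
\end{equation}
The quoted theorem provides $u^l\in C^\infty(\ov\Omega)$ with
\[
D^2u^l\in\Gamma_k,\quad G(D^2u^l)=\psi^l\quad\text{in }\ov\Omega,
\qquad u^l=0\quad\text{on }\partial\Omega.
\]
Set $L^l=\sum_{i,j}G^{ij}(D^2u^l)\partial_{ij}$. The following barrier
estimate does not involve the ellipticity constants of $L^l$.

\begin{lemma}\label{lem:barrier}
Let $w\in C^2(\Omega)\cap C^1(\ov\Omega)$ and $K\geq0$. If $L^lw\geq-K$ in
$\Omega$ and $w\leq K|x|^2$ on $\partial\Omega$, then $w\leq2RKx_n$ in
$\ov\Omega$. If also $w(0)=0$, then $\partial_nw(0)\leq2RK$.
\end{lemma}

\begin{proof}
Let $\phi=K(2Rx_n-|x|^2)$. Then $\phi\geq K|x|^2$ by \eqref{eq:ball}, and
$L^l\phi=-2K\sum_iG^{ii}\leq-K$. The maximum principle gives $w\leq\phi$.
\end{proof}

As a first application, we show that $u^l\to u$. By \eqref{eq:support} and
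\eqref{eq:psi},
\[
\sum_{i,j}G^{ij}(D^2u)\partial_{ij}(u^l-u)\geq\psi^l-\psi\geq0,\qquad
L^l(u-u^l)\geq\psi-\psi^l\geq-2C_0/l.
\]
The maximum principle and Lemma~\ref{lem:barrier} yield
\begin{equation}\label{eq:convergence}
0\leq u-u^l\leq Cx_n/l\qquad\text{in }\ov\Omega.
\end{equation}
This holds for every choice of $q$. Moreover, $u$ is negative and
subharmonic, so $u_\nu\geq c$ by the Hopf lemma. Therefore
\begin{equation}\label{eq:normal}
c\leq u_\nu\leq u^l_\nu\leq u_\nu+C/l\qquad\text{on }\partial\Omega.
\end{equation}
In particular, $Du^l\to Du$ uniformly on $\partial\Omega$.

\subsection{Semiconcavity of the normal derivative}

For $|y|<r_0$, put
\[
h^l(y)=\partial_nu^l(y,\rho(y)),\qquad h(y)=\partial_nu(y,\rho(y)).
\]
By \eqref{eq:normal}, $h^l\to h$ uniformly.

\begin{lemma}\label{lem:estimates}
The approximations satisfy
\[
\textup{(i)}\quad\norm{u^l}_{C^2(\ov\Omega)}\leq C,\qquad\qquad
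\textup{(ii)}\quad D^2h^l\leq CI\quad\text{for }|y|<r_0.
\]
\end{lemma}

\begin{proof}
Write $v=u^l$. For a unit vector $\tau\in\R^{n-1}$, consider the vector
field
\[
X=(\tau-x_nA\tau)\cdot D_y+(A\tau\cdot y)\,\partial_n.
\]
Its linear part is skew-symmetric, so its flow $\Phi_s$ consists of rigid
motions, and $G(D^2(v\circ\Phi_s))=\psi^l\circ\Phi_s$. Differentiate once
and twice at $s=0$. By the concavity of $G$ and \eqref{eq:psi},
\begin{equation}\label{eq:differentiated}
|L^l(Xv)|=|X\psi^l|\leq C,\qquad L^l(X^2v)\geq X^2\psi^l\geq-C.
\end{equation}
Using translations instead of $\Phi_s$, we get in the same way
\begin{equation}\label{eq:pure}
L^l(\partial_{\xi\xi}v)\geq-C\qquad(\xi\in\R^n,\ |\xi|=1).
\end{equation}

Near the origin, let
\[
\eta=X(x_n-\rho(y))=A\tau\cdot y-(\tau-x_nA\tau)\cdot D\rho(y).
\]
Since $D\rho(y)=Ay+O(|y|^2)$, we have $\eta(0)=0$ and $D\eta(0)=0$. The
field $T=X-\eta\partial_n$ annihilates $x_n-\rho(y)$, so it is tangent to
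$\partial\Omega$, and $Tv=T^2v=0$ there. Thus, on $\partial\Omega$ near
the origin,
\begin{equation}\label{eq:boundary-values}
Xv=\eta\,\partial_nv,\qquad
X^2v=(X\eta)\,\partial_nv+\eta\,\bigl(\partial_n(Tv)+X(\partial_nv)\bigr).
\end{equation}

(i) By \eqref{eq:normal}, $|Dv|\leq C$ on $\partial\Omega$. Together with
\eqref{eq:boundary-values}, this gives $|Xv|\leq C|x|^2$ on all of
$\partial\Omega$. Lemma~\ref{lem:barrier}, applied to $\pm Xv$, shows that
\[
|\partial_{\tau n}v(0)|=|\partial_n(Xv)(0)|\leq C.
\]
The boundary condition gives $D_y^2v(0)=v_\nu(0)A$. So all entries of
$D^2v(0)$ other than $\partial_{nn}v(0)$ are bounded. The bounded quantity
$\sigma_k(D^2v(0))$ is affine in this last entry, with slope
$\sigma_{k-1}(v_\nu(0)A)\geq c$. Hence that entry is bounded too. Since $q$
is arbitrary, $|D^2v|\leq C_1$ on $\partial\Omega$. By \eqref{eq:pure},
Lemma~\ref{lem:barrier} applies to $\partial_{\xi\xi}v-C_1$ and gives
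$D^2v\leq CI$ in $\ov\Omega$. As $\Delta v>0$, we obtain $|D^2v|\leq C$.
Integration from the boundary bounds $Dv$ and $v$.

(ii) The function $X\eta$ vanishes at the origin, and
$\partial_nv=\partial_nv(0)+O(|x|)$ by (i). Let
$\ell(x)=\partial_nv(0)\,D(X\eta)(0)\cdot x$, a linear function with
bounded coefficients. By \eqref{eq:boundary-values} and (i),
\[
|X^2v-\ell|\leq C|x|^2\qquad\text{on }\partial\Omega.
\]
Lemma~\ref{lem:barrier}, applied to $X^2v-\ell$, gives
$\partial_n(X^2v)(0)\leq C$. The left side differs from
$\partial_{\tau\tau n}v(0)$ by terms controlled by (i). Since $q$ and
$\tau$ are arbitrary, we have shown that
\begin{equation}\label{eq:third}
D^3v(\zeta,\zeta,-\nu)\leq C|\zeta|^2
\qquad\text{on }\partial\Omega,\text{ for every tangent vector }\zeta.
\end{equation}
Now let $\gamma(y)=(y,\rho(y))$ and $N=(-D\rho,1)/(1+|D\rho|^2)$, which is
a positive multiple of $-\nu$. Since $Dv\circ\gamma=h^l\,(-D\rho,1)$, we
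have $h^l=(Dv\circ\gamma)\cdot N$. For a unit vector $e\in\R^{n-1}$, (i)
and \eqref{eq:third} therefore give
\[
\partial_{ee}h^l\leq D^3v(\partial_e\gamma,\partial_e\gamma,N)+C\leq C.
\qedhere
\]
\end{proof}

\subsection{Limits of the boundary Hessians}

From now on $q=0$ is fixed, and $a=u_\nu(0)=-h(0)>0$. Let
\[
\cS=\bigcap_{m\geq1}
\ov{\{D^2u^l(x):\ l\geq m,\ x\in\partial\Omega,\ |x|\leq1/m\}}.
\]
Thus $\cS$ consists of all limits of $D^2u^l(x)$ along sequences with
$l\to\infty$ and $\partial\Omega\ni x\to0$. By
Lemma~\ref{lem:estimates}(i), it is nonempty and compact.

\begin{lemma}\label{lem:limits}
The set $\cS$ has the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item Each $M\in\cS$ lies in $\ov\Gamma_k$, satisfies $\sigma_k(M)=0$, and
has the form
\begin{equation}\label{eq:form}
M=\begin{pmatrix}aA&b\\b^T&M_{nn}\end{pmatrix},\qquad\text{where}\quad
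h(y)\leq-a+b\cdot y+C|y|^2\quad(|y|<r_0).
\end{equation}
\item For every unit vector $\xi\in\R^n$,
\[
\limsup_{\Omega\ni x\to0}\partial_{\xi\xi}u(x)
\leq\max_{M\in\cS}M\xi\cdot\xi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along a subsequence, $D^2u^l(y^l,\rho(y^l))\to M$ with $y^l\to0$. Hence
$M\in\ov\Gamma_k$. Also $\sigma_k(M)=0$, because $\psi^l\leq2C_0/l$ on
$\partial\Omega$. Differentiate the identity $u^l(y,\rho(y))=0$ twice and
the definition of $h^l$ once. By Lemma~\ref{lem:estimates}(i), at the point
$(y,\rho(y))$ we have, uniformly in $l$,
\[
D_y^2u^l=-h^l(y)D^2\rho(y)+O(|y|),\qquad
D_y\partial_nu^l=Dh^l(y)+O(|y|).
\]
So the tangential block of $M$ is $aA$, and its mixed column is
$b=\lim Dh^l(y^l)$. By Lemma~\ref{lem:estimates}(ii),
\[
h^l(y)\leq h^l(y^l)+Dh^l(y^l)\cdot(y-y^l)+C|y-y^l|^2,
\]
and \eqref{eq:form} follows in the limit.

(ii) Denote the maximum by $m_\xi$, and let $\varepsilon>0$. By the
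definition of $\cS$ and Lemma~\ref{lem:estimates}(i), there is $\delta>0$
such that $\partial_{\xi\xi}u^l\leq m_\xi+\varepsilon$ on
$\partial\Omega\cap B_\delta$ for all large $l$. For these $l$,
\[
\partial_{\xi\xi}u^l-m_\xi-\varepsilon\leq C\delta^{-2}|x|^2
\qquad\text{on }\partial\Omega.
\]
By \eqref{eq:pure} and Lemma~\ref{lem:barrier},
$\partial_{\xi\xi}u^l\leq m_\xi+\varepsilon+C_\delta x_n$ in $\Omega$, with
$C_\delta$ independent of $l$. By \eqref{eq:convergence}, $u$ satisfies the
same inequality in the sense of distributions, and hence pointwise in
$\Omega$. Let $x\to0$ and then $\varepsilon\to0$.
\end{proof}

\subsection{The Hopf lemma and uniform ellipticity}

We come to the main step.

\begin{proposition}\label{prop:limit}
Let $\bar M\in\cS$ maximize the entry $M_{nn}$ over $\cS$. Then
$(F^{ij}(\bar M))>0$, and $D^2u(x)\to\bar M$ as $x\to0$ in $\Omega$.
\end{proposition}

\begin{proof}
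Since $aA>0$, Lemmas~\ref{lem:limits}(i) and~\ref{lem:elliptic} give
$(F^{ij}(\bar M))>0$. Thus $\bar L=\sum_{i,j}F^{ij}(\bar M)\partial_{ij}$
is an elliptic operator with constant coefficients. Let $\bar b$ be the
mixed column of $\bar M$, and set
\[
P(x)=-ax_n+\tfrac12\bar Mx\cdot x,\qquad w=P-u.
\]
By \eqref{eq:closed}, $\bar LP=0$ and $\bar Lu\geq0$. Moreover,
$w\in C^{1,1}(\ov\Omega)$, $w(0)=0$ and $Dw(0)=0$. Hence
\begin{equation}\label{eq:super}
\bar Lw\leq0,\qquad w\leq C|x|^2\qquad\text{in }\Omega.
\end{equation}

Let $M\in\cS$ be arbitrary, with mixed column $b$. We claim that
$b=\bar b$. For $x\in\ov\Omega$ near the origin, put
\[
t=x_n-\rho(y)=x_n-\tfrac12Ay\cdot y+O(|y|^3),\qquad 0\leq t\leq x_n.
\]
Apply Taylor's formula on the vertical segment from $(y,\rho(y))$ to $x$.
By Lemma~\ref{lem:limits}(ii) and the choice of $\bar M$, we have
$\partial_{nn}u\leq\bar M_{nn}+o(1)$ on this segment as $x\to0$. Using
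\eqref{eq:form} for $M$, we obtain
\begin{align*}
u(x)&\leq t\,h(y)+\tfrac12\bar M_{nn}t^2+o(|x|^2)\\
&\leq-ax_n+\tfrac a2Ay\cdot y+x_n\,b\cdot y
+\tfrac12\bar M_{nn}x_n^2+o(|x|^2)\\
&=P(x)-x_n(\bar b-b)\cdot y+o(|x|^2).
\end{align*}
The same estimate for $M=\bar M$ reads $u\leq P+o(|x|^2)$. The two together
give
\begin{equation}\label{eq:lower}
w(x)\geq\varphi(x)-o(|x|^2),\qquad
\varphi(x):=x_n\bigl((\bar b-b)\cdot y\bigr)^+.
\end{equation}

Let $\cB=B_1(e_n)$, and let $H\in C^2(\cB)\cap C(\ov\cB)$ solve
\[
\bar LH=0\quad\text{in }\cB,\qquad H=\varphi\quad\text{on }\partial\cB.
\]
For small $r>0$ we have $r\cB\subset\Omega$. The function $r^{-2}w(rx)$ is
then a supersolution of $\bar L$ in $\cB$ by \eqref{eq:super}. Since
$\varphi$ is homogeneous of degree two, \eqref{eq:lower} shows that this
function is at least $\varphi-o(1)$ on $\partial\cB$, uniformly as
$r\to0$. By the maximum principle and \eqref{eq:super},
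\[
0\leq H(x)\leq\liminf_{r\to0}r^{-2}w(rx)\leq C|x|^2\qquad(x\in\cB).
\]
So $H$ attains its minimum at $0\in\partial\cB$, with zero normal
derivative. The strong maximum principle and the Hopf lemma
\cite[Theorem~3.5 and Lemma~3.4]{GT} force $H\equiv0$. Thus $\varphi=0$ on
$\partial\cB$, which means that $b=\bar b$.

The matrices in $\cS$ can therefore differ only in the entry $M_{nn}$, and
so $M\leq\bar M$ for all $M\in\cS$. Let $M'\in\ov\Gamma_k$ be any limit of
$D^2u(x)$ along a sequence $\Omega\ni x\to0$. Then $M'\leq\bar M$ by
Lemma~\ref{lem:limits}(ii), while \eqref{eq:closed} gives
\[
\sum_{i,j}F^{ij}(\bar M)(\bar M-M')_{ij}\leq0.
\]
As $(F^{ij}(\bar M))>0$, we conclude that $M'=\bar M$. Since $D^2u$ is
bounded, this proves the proposition.
\end{proof}

The proposition applies at every boundary point. Hence $D^2u$ extends
continuously to $\ov\Omega$, that is, $u\in C^2(\ov\Omega)$. The continuous
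matrix field $(F^{ij}(D^2u))$ is positive definite on $\partial\Omega$ by
the proposition, and in $\Omega$ because $D^2u\in\Gamma_k$. Compactness of
$\ov\Omega$ gives \eqref{eq:gap}.

\section{Completion of the proof of Theorem~\ref{thm:main}}
\label{sec:regularity}

It remains to run the standard bootstrap for $C^2$ solutions of elliptic
equations. We use two linear estimates on the half-ball
$B_r^+=\{(y,t)\in B_r:t>0\}$. Suppose that $w\in C^2(\ov{B_r^+})$ vanishes
on $\{t=0\}$ and solves $\sum a^{ij}\partial_{ij}w=f$, with continuous
uniformly elliptic coefficients. Then, for $1<p<\infty$,
\begin{equation}\label{eq:Lp}
\norm w_{W^{2,p}(B_{r/2}^+)}
\leq C\bigl(\norm w_{L^\infty(B_r^+)}+\norm f_{L^\infty(B_r^+)}\bigr),
\end{equation}
where $C$ depends on $n,p,r$, the ellipticity constants and the modulus of
continuity of $a^{ij}$ \cite[Theorem~9.13]{GT}. If moreover
$w\in C^{m,\alpha}$ and $a^{ij}\in C^{m-2,\alpha}$, with $m\geq2$ and
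$0<\alpha<1$, then
\begin{equation}\label{eq:Schauder}
\norm w_{C^{m,\alpha}(B_{r/2}^+)}
\leq C\bigl(\norm w_{L^\infty(B_r^+)}+\norm f_{C^{m-2,\alpha}(B_r^+)}\bigr),
\end{equation}
where $C$ depends on $n,m,\alpha,r$, the ellipticity constants and
$\norm{a^{ij}}_{C^{m-2,\alpha}}$ \cite[Sections~6.2 and~6.4]{GT}.

Fix a boundary point, and let $v(y,t)=u(y,t+\rho(y))$. On a small closed
half-ball, $v$ is $C^2$, vanishes on $\{t=0\}$, and solves an equation
\[
\cF(D^2v,Dv,v,y)=0
\]
with $\cF$ smooth. Along $v$, the matrix $(\cF^{ij})$ of derivatives in the
first argument is congruent to $(F^{ij}(D^2u))$, and so is positive
definite. In particular, $\cF^{nn}>0$. Since $D^2v$ is continuous, the
implicit function theorem gives a smooth function $\Psi$ such that, near
the origin,
\begin{equation}\label{eq:solve}
\partial_{tt}v=\Psi(DD_yv,Dv,v,y).
\end{equation}

For $\beta<n$ and small $s\neq0$, let $w_s=(v(\cdot+se_\beta)-v)/s$. These
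functions vanish on $\{t=0\}$ and are uniformly bounded in $C^1$.
Subtracting the equations at the two points, we get
\[
\sum_{i,j}a_s^{ij}\partial_{ij}w_s=f_s.
\]
Here $a_s^{ij}$ is the average of $\cF^{ij}$ over the segment joining the
two values of $(D^2v,Dv,v,y)$. The function $f_s$ is affine in
$(w_s,Dw_s)$, and its coefficients are the corresponding averages of the
other first derivatives of $-\cF$. As $D^2v$ is uniformly continuous, the
$a_s^{ij}$ are uniformly elliptic for small $s$ and have a common modulus
of continuity. The $f_s$ are uniformly bounded. Apply \eqref{eq:Lp} with
$p=2n$ and let $s\to0$. We find that $D_yv\in W^{2,2n}\subset C^{1,1/2}$ on
a smaller half-ball. By \eqref{eq:solve}, $v\in C^{2,1/2}$ near the origin.

Suppose now that $v\in C^{m,1/2}$ near the origin for some $m\geq2$. Then
$a_s^{ij}$ and $f_s$ are bounded in $C^{m-2,1/2}$, uniformly in $s$. By
\eqref{eq:Schauder}, $D_yv\in C^{m,1/2}$ on a smaller half-ball, and
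\eqref{eq:solve} gives $v\in C^{m+1,1/2}$ there. Since the boundary point
is arbitrary and $u$ is smooth in $\Omega$, induction shows that
$u\in C^{m,1/2}(\ov\Omega)$ for every $m$. This proves
Theorem~\ref{thm:main}.\qed

\begin{remark}
The hypothesis $k<n$ enters only through Lemma~\ref{lem:elliptic}. For
$k=n$, Lemmas~\ref{lem:barrier}--\ref{lem:limits} remain true, but
$(F^{ij}(\bar M))$ has rank one and the Hopf argument fails, in agreement
with Example~\ref{ex:corner}. Smoothness in that case is the theorem of Le
and Savin \cite{LS}.
\end{remark}

\end{document}
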